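\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cd}{\partial}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\econ}{\varepsilon^{\rm con}}
\newcommand{\eout}{\varepsilon^{\rm out}}
\newcommand{\ein}{\varepsilon^{\rm in}}
\newcommand{\ebar}{\bar\varepsilon^{\,\rm out}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1:}}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A discrete abelian Higgs system without Peierls-Nabarro barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A lattice version of the critically coupled abelian Higgs model, that is, of gauged $\phi^4$ theory in the plane, is constructed. Its interactions are smooth and of finite range, and its energy obeys the Bogomol'nyi bound $E\geq\pi|N|$. It is proved that, for every vortex number $N$ and every lattice spacing, the bound is attained by vortices placed anywhere relative to the lattice, and by nothing else. The one restriction is that at most $m$ vortices may crowd within a fixed number of lattice spacings, where $m$ can be chosen at will. For $0\leq N\leq m$ the moduli space is $\C^N$ and there are exactly $2N$ zero modes, as in the continuum. The lattice vortices converge to those of Taubes. Hence the Peierls-Nabarro barrier can be removed completely for topological solitons in two dimensions.
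\end{abstract}

\section{Introduction}

A soliton of a continuum field theory has the same energy wherever it is put. On a lattice this is almost never so: the energy depends on where the soliton sits within a cell, and the resulting Peierls-Nabarro (PN) barrier can trap it. Theories of Bogomol'nyi type lose even more. They have continuous moduli spaces of static multisolitons, which organize their low energy dynamics, and a typical discretization destroys these spaces.

In one dimension the remedy is well understood. Following his work with Ward on the sine-Gordon model \cite{SW}, Speight \cite{Spe} found a discrete $\phi^4$ system which retains the Bogomol'nyi bound. He proved that for spacings $h\leq2$ the bound is attained by kinks at every position. This was later extended to general potentials \cite{Spe2}. Many other barrier-free chains are now known \cite{FZK,Kev,BOP,DKY}, and their moving kinks have been studied in detail \cite{OPB}.

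For solitons localized in two dimensions much less is known. Ward \cite{War} found lattice sigma and abelian Higgs models with Bogomol'nyi bounds, but these bounds are not attained and a barrier survives. In view of this, Speight \cite{Spe} judged that its complete removal seemed impossible in the planar case (see also \cite{Spe2}). Attainable bounds are known if one imposes radial symmetry \cite{Lee}, which makes the problem one-dimensional. They also hold for classically perfect actions \cite{HN,BBHN}, which are defined by a renormalization group limit and are not of finite range. The scalar vortex equation has been solved on $\ZZ^2$ \cite{HHW}, but there the vortices are external sources fixed at lattice sites. We know of no finite range system in which planar topological solitons attain a Bogomol'nyi bound at all positions.

Here we construct such a system for the abelian Higgs model. We obtain the multivortex moduli spaces as well as the translations of a single vortex, and we need no bound on $h$. Far from the vortices we use a discrete chain rule, as Speight and Ward did. Near them we work backwards from the solutions to the energy, in the spirit of the inverse method of Flach, Zolotaryuk and Kladko \cite{FZK}. The difficulty is that a single local energy must serve for all vortex numbers and must admit no unwanted minimizers. It is overcome by showing that vortex positions can be read off exactly from nearby lattice fields.

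Section \ref{sec:bog} sets up the problem and states the results. The vortices are built in section \ref{sec:vor} and the energy in section \ref{sec:sys}. Section \ref{sec:mod} determines the moduli space, section \ref{sec:lim} treats the continuum limit, and section \ref{sec:con} discusses what remains open.

\section{The lattice Bogomol'nyi argument}
\label{sec:bog}

The continuum model has a complex field $\phi$ and a gauge potential $A$ on $\R^2=\C$. With $D=\cd-iA$ and $B=\cd_1A_2-\cd_2A_1$, its potential energy is
\begin{equation}\label{cont}
\int\Big[\tfrac12|D\phi|^2+\tfrac12B^2+\tfrac18(1-|\phi|^2)^2\Big]d^2x .
\end{equation}
This is at least $\pi|N|$, where $2\pi N=\int B$ \cite{Bog}. For $N\geq0$, equality holds precisely when
\begin{equation}\label{cbog}
(D_1+iD_2)\phi=0,\qquad B=\tfrac12(1-|\phi|^2).
\end{equation}
By a {\em divisor} $Z$ of degree $N$ we mean an unordered list of points $z_1,\dots,z_N\in\C$, repetitions allowed. The coefficients of $p_Z(z)=\prod_j(z-z_j)$ identify the space of these divisors with $\C^N$, and smoothness in $Z$ always refers to these coordinates. Taubes \cite{Tau,JT} proved that for each divisor there is, up to gauge, exactly one finite energy solution of (\ref{cbog}) whose Higgs field has those zeros.

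On the lattice we measure positions in units of the spacing $h$, so that sites are points $x\in\ZZ^2\subset\C$. The label $x$ also denotes the plaquette whose lower left corner is $x$. A field consists of a number $\phi(x)\in\C$ at each site and a number $A_\ell\in\R$ on each oriented link $\ell=xx'$, odd under reversal. Gauge transformations act by $\phi\mapsto e^{i\alpha}\phi$, $A_\ell\mapsto A_\ell+\alpha(x')-\alpha(x)$. The curl of a link field is its anticlockwise sum around a plaquette, and $F=\curl A$. For $f:\ZZ^2\to\R$ put
\[
(Jf)_\ell=f(\text{plaquette right of }\ell)-f(\text{plaquette left of }\ell).
\]
Then $\curl Jf=\Delta f$, the five-point Laplacian. Finally let
\[
D_\ell\phi=e^{-iA_\ell}\phi(x')-\phi(x),\qquad
v_\ell=\operatorname{Arg}\big(\overline{\phi(x)}e^{-iA_\ell}\phi(x')\big),
\]
and write $|D\phi|^2(x)$ for the sum of $|D_\ell\phi|^2$ over the two forward links from $x$. The conventional energy is $E^{\rm con}=\sum_x\econ_x$, where
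\[
\econ=\frac12|D\phi|^2+\frac{F^2}{2h^2}+\frac{h^2}8(1-|\phi|^2)^2 .
\]
Fields on the whole lattice will always have $E^{\rm con}<\infty$. Then $F$, $v$ and $1-|\phi|^2$ are square summable near infinity. Since $F+\curl v\in2\pi\ZZ$, the formula
\begin{equation}\label{charge}
2\pi N=\sum_{x\in Q}F+\sum_{\ell\in\cd Q}v_\ell
\end{equation}
gives the same integer $N$, the vortex number, for all large squares $Q$.

Where the field varies slowly and has no zeros, the chain rule idea of \cite{SW,Spe} works in the plane. Let $t=J\log|\phi|$ and define the logarithmic mean $\Lambda_\ell$ by $J|\phi|^2=2\Lambda t$. On an anticlockwise edge of the plaquette $x$,
\[
\Lambda=|\phi(x)|^2\big(1+t\,\omega(t)\big),\qquad
\omega(t)=\frac{e^{2t}-1-2t}{2t^2}>0,\qquad\omega(0)=1 .
\]
Define
\begin{equation}\label{out}
\eout_x=\frac{|\phi|^2}4\sum_{\ell\in\cd x}\omega(t_\ell)(v_\ell^2+t_\ell^2)+\frac{F^2}{2h^2}+\frac{h^2}8(1-|\phi|^2)^2 .
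\end{equation}
If $F+\curl v=0$ at $x$, then $F+\curl(\Lambda v)=F(1-|\phi|^2)+|\phi|^2\sum\omega tv$, and so
\begin{multline}\label{squares}
\eout_x\mp\frac12\big(F+\curl(\Lambda v)\big)\\
=\frac{|\phi|^2}4\sum_{\ell\in\cd x}\omega(t_\ell)(v_\ell\mp t_\ell)^2
+\frac1{2h^2}\Big(F\mp\frac{h^2}2(1-|\phi|^2)\Big)^2 .
\end{multline}
The upper sign gives the lattice Bogomol'nyi equations
\begin{equation}\label{lbog}
v=J\log|\phi|,\qquad F=\frac{h^2}2(1-|\phi|^2).
\end{equation}
This argument fails on the plaquettes which carry vorticity. Our task is to continue it through the vortex cores.

Fix an integer $m\geq1$. We shall choose a number $R$ depending only on $m$. A divisor is {\em admissible} if any $m+1$ of its points, counted with multiplicity, form a set of diameter at least $R$. Every divisor of degree at most $m$ is admissible. Given an energy $E$, let $M_N$ be the space of fields with vortex number $N$ and $E=\pi|N|$, with the topology of pointwise convergence, modulo gauge transformations. Our results are as follows.

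\begin{prop}\label{p1}
For each $m$ there is an $R$ with the following property. For every $h>0$ there is an energy $E=\sum_x\eps_x$, where $\eps_x\geq0$ is a smooth gauge invariant function of the fields within $5R$ lattice spacings of $x$, the same function for all $x$, such that
\begin{enumerate}
\item[(i)] $E\geq\pi|N|$ for every field;
\item[(ii)] for every $N\geq0$, $M_N$ is homeomorphic to the space of admissible divisors of degree $N$. The minimizer $\Phi_Z$ belonging to $Z$ has, in a suitable gauge, a Higgs field equal to $p_Z(x)$ times a positive function.
\end{enumerate}
In particular $M_N\cong\C^N$ for $0\leq N\leq m$.
\end{prop}

\begin{prop}\label{p2}
If $Z$ is an interior point of the space of admissible divisors of degree $N$, then the square summable zero modes of the Hessian of $E$ at $\Phi_Z$ form, modulo gauge, a space of real dimension exactly $2N$.
\end{prop}

\begin{prop}\label{p3}
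(i) There is a $C$, depending only on $m$, such that $C^{-1}E^{\rm con}\leq E\leq CE^{\rm con}$ for all fields and all $h\leq1$.

(ii) Let a smooth continuum field be a vacuum outside a compact set. Sample it by evaluating $\phi$ at the points $hx$ and integrating $A$ along links. Then $E$ tends to (\ref{cont}) as $h\to0$.

(iii) Let $\phi^c$ and $B^c$ belong to the Taubes solution with divisor $Y$, no point of which has multiplicity above $m$. For small $h$ the divisor $Y/h$ is admissible, and $\Phi_{Y/h}$ satisfies
\[
\Big(h^2\sum_x\big[(|\phi(x)|-|\phi^c(hx)|)^2+(h^{-2}F(x)-B^c(hx))^2\big]\Big)^{1/2}=O\big(h|\log h|^{3/2}\big).
\]
\end{prop}

The energy will be invariant under the conjugation $(\phi,A)\mapsto(\bar\phi,-A)$, which takes care of $N<0$.

The admissible divisors of each degree form a path connected set. Indeed, any two can be joined by a path on which multiplicities never exceed $m$, a large dilation of this path is admissible, and dilation preserves admissibility. So any minimizer can be moved to any other of the same vortex number at constant energy, and there is no PN barrier in any sector.

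\section{Lattice vortices}
\label{sec:vor}

We first smooth out $\log|p_Z|$. Smoothing each $\log|z-z_j|$ separately will not do, since the sum would not be smooth in $Z$ where points collide.

\begin{lemma}\label{core}
To each divisor $Z$ of degree at most $m$ one can assign a subharmonic function $\hat g_Z$ on $\C$, jointly smooth in $(Z,z)$ and covariant under translations, such that
\begin{enumerate}
\item[(a)] $\hat g_Z\geq\log|p_Z|$, with equality at distance at least $1$ from $Z$;
\item[(b)] $\hat g_{Z'+Z''}=\hat g_{Z'}+\hat g_{Z''}$ if $Z'$ and $Z''$ are at least $1$ apart.
\end{enumerate}
\end{lemma}

\pf{Proof} Let $\mu$ be smooth, convex, constant on $(-\infty,-1]$ and equal to the identity on $[0,\infty)$. The usual regularization $\mu(\log|p_Z|)$ has all the properties except (b). Put $\hat g_\emptyset=0$ and $d_n=n/(n+1)$. Suppose $\hat g$ has been defined in degrees below $n$ and is additive at separations at least $d_{n-1}$.

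Let $U$ be the open set of divisors of degree $n$ which split into two nonempty parts $Z',Z''$ more than $d_{n-1}$ apart. Let $K\subset U$ be the closed set of those which so split at distance at least $d_n$. On $U$ the sum $\hat g_{Z'}+\hat g_{Z''}$ is independent of the splitting, as one sees from the common refinement of two splittings. It is smooth, because coprime monic factors depend smoothly on their product. Take a smooth translation invariant function $\lambda(Z)\in[0,1]$, supported in $U$ and equal to $1$ on $K$, and set
\[
\hat g_Z=\lambda\,(\hat g_{Z'}+\hat g_{Z''})+(1-\lambda)\,\mu(\log|p_Z|).
\]
This is additive at separations at least $d_n$, and the other properties survive convex combination. $\Box$

\medskip
Let $L\geq5$ be an integer, to be fixed in lemma \ref{read}, and put
\[
b=10(m+1)L,\qquad R=3b .
\]
Divide an admissible divisor into {\em clusters} by linking points less than $L$ apart. Since $mL<R$, a cluster $K$ has at most $m$ points. Define
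\[
g_Z(z)=\sum_{K}\big[\hat g_{K/L}(z/L)+\deg K\,\log L\big].
\]
This is smooth in $Z$ near any admissible $Z_0$. To see this, group the points of $Z_0$ by linking those at distance at most $L$. Each group still has at most $m$ points, the groups stay more than $L$ apart as $Z$ varies, and by (b) we may sum over groups in place of clusters.

Now define a site field, a link field and its flux by
\[
\psi_Z=p_Ze^{-g_Z},\qquad
(a_Z)_\ell=\int_\ell(\cd_1g_Z\,dx_2-\cd_2g_Z\,dx_1),\qquad s_Z=\curl a_Z .
\]
Then $|\psi_Z|\leq1$. Also $s_Z(x)\geq0$, because it is the integral of the continuum Laplacian $\nabla^2g_Z$ over the plaquette $x$. Each cluster $K$ contributes flux $2\pi\deg K$, located within $L$ of $K$. Beyond that distance it contributes only the phase $\arg p_K$ to $\psi_Z$ and the increments of that phase to $a_Z$.

Let $Q$ be a rectangle of sites. Distances to $Q$ and to its boundary refer to its convex hull, and $Q_n(y)$ is the square of half-side $n$ centred on $y$. By the field {\em on} $Q$ we mean its values at the corners and edges of the plaquettes $x\in Q$. We call a field {\em holomorphic on $Q$ with data $(Z,f)$}, where $Z$ is admissible and $f$ is a real function on sites, if it is gauge equivalent on $Q$ to
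\begin{equation}\label{hol}
\phi=e^f\psi_Z,\qquad A=a_Z-Jf .
\end{equation}
Clusters at least $2L$ from $Q$ only contribute a gauge transformation there, so they may be dropped. For a holomorphic field $F=s_Z-\Delta f$. If moreover $x$ is at least $2L$ from $Z$, then
\begin{equation}\label{away}
|\phi|=e^f\ \text{ on }Q_1(x),\qquad s_Z(x)=0,\qquad v\equiv Jf\ ({\rm mod}\ 2\pi)\ \text{ on }\cd x .
\end{equation}
We call a holomorphic field {\em self-dual} on $Q$ if $F=\frac12h^2(1-e^{2f})$ there, that is, if
\begin{equation}\label{taubes}
\Delta f=s_Z+\frac{h^2}2(e^{2f}-1).
\end{equation}
This is the equation of \cite{HHW} with a spread out source. We give a direct existence proof, which supplies two estimates needed later.

\begin{lemma}\label{exist}
For every $h>0$ and every admissible $Z$, equation (\ref{taubes}) has a unique solution $f_Z$ on $\ZZ^2$ which tends to zero at infinity. It depends smoothly on $Z$ as an element of $\ell^2$, and
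\begin{gather}
f\leq0,\qquad f(x')\geq4f(x)-h^2/2\quad\text{for all neighbours }x,x',\label{har}\\
h^2\sum_x(1-e^{2f})\leq4\pi\deg Z.\label{mass}
\end{gather}
\end{lemma}

\pf{Proof} Among functions vanishing outside $Q_n(0)$, minimize the coercive functional $\sum_{Q_n(0)}[-\frac12f\Delta f+s_Zf+\frac14h^2(e^{2f}-2f)]$. The minimizer solves (\ref{taubes}) in $Q_n(0)$, so it has no positive maximum. Then $\sum_{Q_n(0)}\Delta f\geq0$, which gives (\ref{mass}). The bounds $\Delta f\geq-h^2/2$ and $f\leq0$ give (\ref{har}) for $x\in Q_n(0)$.

By (\ref{mass}), the number of sites with $f\leq-1$ is bounded independently of $n$. Each site is therefore within a bounded distance of one where $f>-1$, and (\ref{har}) bounds $f$ below there for large $n$. A subsequence converges pointwise to a solution satisfying (\ref{har}) and (\ref{mass}), which thus lies in $\ell^1$. The difference of two decaying solutions has no positive maximum, so the solution is unique. Smoothness follows from the implicit function theorem, since $-\Delta+h^2e^{2f}$ is invertible on $\ell^2$. $\Box$

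\medskip
The {\em lattice vortex} $\Phi_Z$ is the field (\ref{hol}) with $f=f_Z$. By (\ref{away}) it has $E^{\rm con}<\infty$, and (\ref{charge}) gives $2\pi N=\sum(F+\Delta f)=2\pi\deg Z$.

We now show that $Z$ can be recovered locally from the field. The method is a lattice form of the classical one in which the zeros of an analytic function are found from contour integrals for their power sums \cite{DL}. Call a rectangle $Q$ {\em clean} for $Z$ if every point of $Z$ is more than $2L$ from its boundary, and write $Z_Q$ for the part of $Z$ inside it.

\begin{lemma}\label{read}
If $L$ is large enough, depending only on $m$, the following holds. Let a field be holomorphic on $Q_b(y)$ with data $(Z,f)$.
\begin{enumerate}
\item[(a)] If $Q\subset Q_{b-1}(y)$ is clean for $Z$, then $Z_Q$ and $f|_Q$ are determined by $Q$ and the field. They are given by gauge invariant formulae which are defined and smooth for all nearby fields, holomorphic or not.
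\item[(b)] If $(Z',f')$ are other data for the same field, then $Z'=Z$ within $5L$ of $y$, and $f'(y)=f(y)$.
\end{enumerate}
\end{lemma}

\pf{Proof} Take $y=0$. The leading part of $\Delta$ on polynomials is $\nabla^2$, so $\Delta$ maps polynomials in $x_1,x_2$ of degree at most $k$ onto those of degree at most $k-2$. Since $\Delta z^k$ has degree at most $k-4$, there are polynomials $H_k=z^k+(\text{lower degree})$ with $\Delta H_k=0$ and $H_0=1$. For a divisor $K$ of degree $n\leq m$ put
\[
I_k(K)=\sum_xH_k(x)s_K(x).
\]
Then $I_0=2\pi n$. With integer parts taken componentwise,
\[
L^{-k}I_k(L\hat K)=\int L^{-k}H_k(\lfloor Lz\rfloor)\,\nabla^2\hat g_{\hat K}(z)\,d^2z\ \longrightarrow\ \int z^k\,\nabla^2\hat g_{\hat K}\,d^2z=2\pi\sum_{z\in\hat K}z^k
\]
as $L\to\infty$. The last equality holds because $\hat g_{\hat K}-\log|p_{\hat K}|$ has compact support and $z^k$ is harmonic. The convergence is $C^1$ on compact sets of $\hat K$, because $\hat g$ is smooth in $\hat K$. By Newton's identities the first $n$ power sums are global coordinates for $\hat K$, and a map $C^1$ close to the identity on a ball is an embedding. As $b/L$ does not depend on $L$, we can fix $L$ so that, for each $n\leq m$, the map $(I_1,\dots,I_n)$ is an injective local diffeomorphism on a neighbourhood of the set of divisors lying in the square $Q_b(0)$.

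That square has diameter less than $R$, so it contains at most $m$ points of $Z$. If $Q$ is clean, then $s_{Z_Q}$ equals $F+\Delta f$ on $Q$ and vanishes elsewhere, and $f=\log|\phi|$ along the boundary of $Q$. Summation by parts gives
\begin{equation}\label{moment}
I_k(Z_Q)=\sum_{x\in Q}H_kF+\sum_{x,x'}\big[H_k(x)\log|\phi(x')|-H_k(x')\log|\phi(x)|\big],
\end{equation}
where the last sum is over neighbours $x\in Q$, $x'\notin Q$. The right side is a smooth gauge invariant function of the field. Taking $k=0$ determines $n=\deg Z_Q$, and inverting $(I_1,\dots,I_n)$ then gives $Z_Q$. Finally $f|_Q$ solves the linear Dirichlet problem $\Delta f=s_{Z_Q}-F$, with $f=\log|\phi|$ just outside $Q$. This proves (a).

For (b), consider the $2m+1$ squares $Q_{5Lk}(0)$ with $1\leq k\leq2m+1$. A point spoils the cleanness of at most one of them, and at most $2m$ points of $Z$ and $Z'$ are close enough to do so. Hence one of the squares is clean for both divisors, and (a) applies. $\Box$

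\section{A topological discrete abelian Higgs system}
\label{sec:sys}

From now on $C$ denotes positive constants depending only on $m$ and $\max(h,1)$, and $\eta=\min(h,1)^3$. We measure the roughness of a field near $y$ by
\[
r_y=\frac1\kappa\sum_{Q_b(y)}F^2+\frac1{|\phi(y)|^2}\Big(\frac\eta4+\frac1\kappa\sum_{Q_b(y)}|D\phi|^2\Big)\in(0,\infty].
\]
By taking $\kappa=\kappa(m)$ small, we can make $F$, $v$ and the differences of $\log|\phi|$ as small as we like within $Q_b(y)$ whenever $r_y\leq2$. We fix $\kappa$ so that $r_y\leq2$ has two consequences. First, $F+\curl v=0$ at $y$, so that (\ref{squares}) holds there. Second, the right side of (\ref{moment}) with $k=0$ is less than $2\pi$ for every $Q\subset Q_{b-1}(y)$. Applying this to a clean square $Q_{5Lk}(y)$ and using (\ref{away}), we find that for a field holomorphic on $Q_b(y)$,
\begin{equation}\label{novortex}
r_y\leq2\ \Longrightarrow\ Z\text{ has no point within $5L$ of $y$, and }v=Jf\text{ on }\cd y .
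\end{equation}

The first step is to extend the current $\Lambda v$ to all fields. In the cores we take our cue from Amp\`ere's law. Let $\zeta:[0,\infty]\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$. Let $\beta:\R\to[-2,2]$ be smooth, odd and equal to the identity on $[-1,1]$. On the two forward links from $y$ put
\[
j=\zeta(r_y)\,\Lambda v+\big(1-\zeta(r_y)\big)P_y\,\beta\Big(-\frac{JF}{h^2P_y}\Big),\qquad
P_y=\eta+e^{h^2b^2}\sum_{Q_b(y)}|\phi|^2 .
\]
This is smooth for all fields, since $r_y>2$ when $\phi(y)$ is small. The topological density and a cutoff are defined by
\[
q=\tfrac12(F+\curl j),\qquad \chi_x=\prod_{y\in Q_{b+1}(x)}\zeta(2r_y).
\]
Let $\bar q_x$ and $\ebar_x$ be the averages of $q$ and $\eout$ over $Q_b(x)$. If $\chi_x>0$, then $j=\Lambda v$ on all the links involved, so (\ref{squares}) gives
\begin{equation}\label{outbound}
\ebar_x\geq|\bar q_x| .
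\end{equation}

The energy density at $x$ will depend on the field on the {\em window} $W(x)=Q_{10b}(x)$. We describe it at $x=0$ and drop the subscript. Let $X$ be the finite dimensional vector space of fields on $W=W(0)$ with $A=0$ on a fixed spanning tree. Smooth gauge invariant functions of the window are the same thing as smooth functions on $X$ invariant under constant phase rotations.

Let $S_+\subset X$ be the closure of the set of fields gauge equivalent on $W$ to some $\Phi_Z$, with $Z$ admissible and of any degree. By translation covariance, every window of every lattice vortex lies in $S_+$. Let $S_-$ be the conjugate set and $S=S_+\cup S_-$. We call the window with $\phi\equiv0$ and $F\equiv h^2/2$ {\em normal}.

\begin{lemma}\label{closure}
Each element of $S_+$ is either normal, or self-dual on $W$ with data satisfying (\ref{har}). If a sequence in $S_+$ has a limit which is not normal, then along a subsequence, after distant clusters are dropped, these data converge to data for the limit.
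\end{lemma}

\pf{Proof} Take a convergent sequence of self-dual windows whose data $(Z_n,f_n)$ satisfy (\ref{har}). Drop the clusters at least $2L$ from $W$. The remaining divisors lie in a bounded set and, being admissible, have bounded degree. So a subsequence converges to an admissible $Z$. By (\ref{har}), along a further subsequence either $f_n\to-\infty$ at every site, or $f_n$ converges at every site to some $f$. In the first case the limit window is normal. In the second it is self-dual with data $(Z,f)$. Apply this first to sequences of lattice vortices and then to sequences in $S_+$. $\Box$

\begin{lemma}\label{positive}
Let $P=\eta+\sum_W|\phi|^2$. There is a constant $C_1\geq1$, depending only on $m$ and $\max(h,1)$, such that
\[
\econ\leq C_1\bar q\quad\text{and}\quad\econ\leq\bar q+C_1P\qquad\text{on }S_+ .
\]
Moreover $\chi=1$ on a neighbourhood of $S_0=S\cap\{\bar q=0\}$.
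\end{lemma}

\pf{Proof} For the normal window, $j=0$ and $\bar q=\econ=h^2/4$. Consider any other element of $S_+$, with data $(Z,f)$, and put $\sigma=e^f\leq1$. Let $y\in Q_{b+1}(0)$. The function $f+h^2|x-y|^2/8$ is discretely subharmonic, and $f=\log|\phi|$ on the boundary of a clean square about $y$. The maximum principle gives
\begin{equation}\label{sigP}
\sigma^2\leq P_y\quad\text{on }Q_1(y).
\end{equation}
Since $-JF/h^2=\frac12J\sigma^2$, the cutoff $\beta$ is inactive. If $\zeta(r_y)\neq0$, then $\Lambda v=\frac12J\sigma^2$ too, by (\ref{novortex}). So $j=\frac12J\sigma^2$ in all cases. Using (\ref{taubes}) and the inequality $e^{2t}-1-2t\geq(e^t-1)^2$, we obtain for $y\in Q_b(0)$
\begin{equation}\label{qlow}
q_y=\frac F2+\frac{\Delta\sigma^2}4\geq\frac{F^2}{h^2}+\frac{\sigma^2s_Z}2+\frac14\sum_{y'}\big(\sigma(y')-\sigma(y)\big)^2 ,
\end{equation}
the sum being over the neighbours of $y$. In particular $q_y\geq h^2(1-\sigma^2)^2/4\geq h^2/4-CP$, by (\ref{sigP}). Since $\econ\leq h^2/4+CP$, the second inequality follows.

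For the first, note that each term on the right of (\ref{qlow}) is at most $C\bar q$. Suppose $Z$ is at least $2L$ from $0$. By (\ref{away}), the potential term of $\econ$ equals its magnetic term. The gradient term is controlled by the last term of (\ref{qlow}), because $|e^{it}-1|\leq C|e^t-1|$ for all real $t$. Suppose instead that a point of $Z$ is within $2L$ of $0$. Then $\sum_{Q_b(0)}s_Z\geq2\pi$, so $\sigma^2\leq C\bar q$ at some site of $Q_b(0)$. Summing differences along paths gives the same bound throughout $Q_b(0)$. Since $|\phi|\leq\sigma$, this controls the gradient term, and also the potential term, as $h^2(1-|\phi|^2)^2\leq8F^2/h^2+2h^2\sigma^4$.

Finally, if $\bar q=0$ then $f(0)=0$ by (\ref{qlow}). At any site of $W$ where $f=0$, equation (\ref{taubes}) and $f\leq0$ force $s_Z=0$ there and $f=0$ at its neighbours. So $f=s_Z=0$ on $W$, and the field is a vacuum on $Q_{3b}(0)$. Hence $r_y=\eta/4<\frac12$ on $Q_{b+1}(0)$, and $\chi=1$ nearby. Conjugation, which reverses the sign of $\bar q$, deals with $S_-$. $\Box$

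\medskip
By this lemma the continuous function
\[
\gamma=\max\{|\bar q|,\ \econ/C_1,\ \econ-C_1P\}
\]
equals $|\bar q|$ on $S$. We replace it by a smooth function which equals $|\bar q|$ only on $S$. This is done with two penalty terms.

Choose real, smooth, compactly supported functions $G_1,G_2,\dots$ on $X$ which vanish on $S$ and are $C^1$ dense among all such functions. Choose $c_i>0$ decreasing so fast that $\Pi_1=\sum c_iG_i^2$ converges with all its derivatives and $\Pi_1<\eta^2/2$. The zero set of $\Pi_1$ is $S$, and its Hessian there is $2\sum c_i(dG_i)^2$.

Next choose a smooth $\Pi_2\geq0$ on $X\setminus S_0$, vanishing on $S$, such that
\[
|\bar q^2+\Pi_2-\gamma^2|<\eta^2/2,\qquad\bar q^2+\Pi_2>\gamma^2/4 .
\]
These conditions are convex in $\Pi_2$, so by a partition of unity it suffices to meet them locally. Near a point of $S\setminus S_0$ take $\Pi_2=0$. Near a point off $S$ take the constant value which $\gamma^2-\bar q^2+\eta^2/4$ has at that point.

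Let $\Pi$ be the average of $\Pi_1+\Pi_2$ over constant phase rotations and conjugation, and put $\ein=(\bar q^2+\Pi)^{1/2}$. This is smooth on $X\setminus S_0$, and
\begin{equation}\label{inbound}
\ein\geq|\bar q|\ \text{ with equality exactly on }S,\qquad\ein\geq\gamma/2,\qquad|\ein-\gamma|\leq\eta .
\end{equation}
The density of the $G_i$ gives one more property:
\begin{quote}
$(*)$ If the Hessian of $\Pi$ at a point of $S\setminus S_0$ vanishes on a vector $\xi$, then $dG(\xi)=0$ for every smooth $G$ which vanishes on $S$ near that point.
\end{quote}
The {\em topological discrete abelian Higgs system} is defined by
\begin{equation}\label{energy}
E=\sum_x\eps_x,\qquad\eps_x=\chi_x\,\ebar_x+(1-\chi_x)\,\ein_x .
\end{equation}
The density is smooth for all fields, because $\chi=1$ near $S_0$. Wherever the field is slowly varying and not close to zero, it is just a block average of the explicit density (\ref{out}).

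\section{The vortex moduli space}
\label{sec:mod}

\pf{Proof of proposition \ref{p1}} By (\ref{outbound}) and (\ref{inbound}), $\eps_x\geq|\bar q_x|$. At infinity $r_y\to\eta/4$, so outside a finite set $\chi=1$, $j=\Lambda v$ and $|q|\leq\eout$. Thus $E$ is finite and $q$ is summable. The link field $j-v=(\Lambda-1)v$ is summable near infinity, so its sum around a large square tends to zero. Hence (\ref{charge}) gives
\[
\sum_x\bar q_x=\sum_xq_x=\pi N .
\]
This proves (i). It also shows that, for $N\geq0$, we have $E=\pi N$ if and only if $\eps_x=\bar q_x$ for all $x$.

{\em Every $\Phi_Z$ attains the bound.} Its windows lie in $S_+$, so $\ein_x=\bar q_x$ wherever $\chi_x<1$. Wherever $\chi_x>0$, (\ref{novortex}) and (\ref{away}) show that (\ref{lbog}) holds on $Q_b(x)$, so $\ebar_x=\bar q_x$.

{\em Every minimizer is locally self-dual.} Suppose $\eps_x=\bar q_x$ for all $x$. If $\chi_x<1$, then $\ein_x=\bar q_x$. So the window at $x$ lies in $S\setminus S_0$ and has $\bar q>0$, and therefore lies in $S_+$.

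This window cannot be normal. If it were, each neighbour $x'$ of $x$ would have $\chi_{x'}=0$, and so its window would lie in $S_+$ too. That window has $\phi=0$ throughout $Q_b(x')$, whereas a holomorphic field has at most $m$ zeros there. So it would also be normal. Continuing in this way we would get $\phi\equiv0$, contrary to $E^{\rm con}<\infty$.

Now fix $y$. If $\chi_x<1$ for some $x\in Q_{5b}(y)$, then $Q_{5b}(y)\subset W(x)$, and the field is self-dual on $Q_{5b}(y)$ by lemma \ref{closure}. Otherwise (\ref{lbog}) and $F+\curl v=0$ hold throughout $Q_{5b}(y)$. The field is then gauge equivalent there to $(|\phi|,-v)$, which is self-dual with data $(\emptyset,\log|\phi|)$. In either case we obtain data $(Z^y,f^y)$ on $Q_{5b}(y)$.

{\em The local data fit together.} If $y'\in Q_{4b}(y)$, apply lemma \ref{read}(b) on $Q_b(y')$. It shows that $Z^y=Z^{y'}$ near $y'$ and that $f^y(y')=f^{y'}(y')$. So there are a locally finite collection of points $Z$ and a function $f$ which agree with $Z^y$ and $f^y$ in $Q_{4b}(y)$, for every $y$. By (\ref{novortex}), $Z$ is finite, and $f=\log|\phi|\to0$ at infinity. Any $m+1$ points of diameter less than $R=3b$ would lie in a single $Q_{4b}(y)$, so $Z$ is admissible.

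A cluster which comes within $2L$ of $Q_b(y)$ lies well inside $Q_{4b}(y)$, so $Z$ and $Z^y$ have the same such clusters. The field is therefore self-dual on every $Q_b(y)$ with the same data $(Z,f)$. Lemma \ref{exist} gives $f=f_Z$. Our field thus has the same flux as $\Phi_Z$, and after a gauge transformation it has the same $A$. On each $Q_b(y)$ the two Higgs fields then differ by a constant phase. Neighbouring squares share sites where $\phi\neq0$, so these phases all agree. Hence the field is gauge equivalent to $\Phi_Z$, and $\deg Z=N$.

{\em The map $Z\mapsto\Phi_Z$ is a homeomorphism onto $M_N$.} We have just shown that it is onto. It is injective by lemma \ref{read}(b) and continuous by lemma \ref{exist}. Suppose $\Phi_{Z_n}\to\Phi_Z$ modulo gauge. By lemmas \ref{closure} and \ref{read}(b), $Z_n$ converges to $Z$ near every site. Since the degrees are equal, $Z_n\to Z$. $\Box$

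\medskip
Proposition \ref{p2} is the lattice counterpart of Weinberg's count of zero modes \cite{Wei}. It shows that the barrier has not been removed by making the cores floppy.

\pf{Proof of proposition \ref{p2}} We first enclose $Z$ in disjoint clean rectangles. Start with a square of half-side $3L$ about a site nearest to each point. Whenever two rectangles meet, replace them by the smallest rectangle containing both. A rectangle built from $k$ points has sides at most $6Lk$. If $k$ ever exceeded $m$, then on the first occasion $k\leq2m$ and the diameter would be less than $17mL<R$, contradicting admissibility. So we end with disjoint clean rectangles of sides at most $6mL$.

Differentiating $\Phi_Z$ with respect to $Z$ gives $2N$ real variations. Far from $Z$, the variation of $(\psi_Z,a_Z)$ is the infinitesimal gauge transformation generated by $\operatorname{Im}(\delta p_Z/p_Z)$. So these variations are square summable after a change of gauge. They are zero modes, since each $\eps_x-\bar q_x$ is nonnegative and vanishes on the family. They are independent modulo gauge, since lemma \ref{read}(a) recovers $Z$ from the field by smooth gauge invariant formulae.

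Conversely, let $\xi$ be a zero mode, and denote variations along $\xi$ by $\delta$. We have
\[
E-\pi N=\sum_x\big[\chi_x(\ebar_x-\bar q_x)+(1-\chi_x)(\ein_x-\bar q_x)\big].
\]
Each product is nonnegative and vanishes at $\Phi_Z$, so each has zero second variation along $\xi$. Where $\chi_x=0$, the second product has Hessian $(\operatorname{Hess}\Pi)/2\bar q_x$, so $(*)$ applies to the window at $x$. The elements of $S$ near this window have $\bar q>0$ and so belong to $S_+$. By lemmas \ref{closure} and \ref{read}(b), their divisors are close to $Z$ in $Q_{8b}(x)$.

Let $x$ lie outside the rectangles. We claim that $\xi$ satisfies the linearization of (\ref{lbog}) on the plaquette $x$. If $\chi_x>0$, this follows from (\ref{squares}). If $\chi_x=0$, it follows from $(*)$, since by (\ref{away}) all nearby elements of $S$ satisfy (\ref{lbog}) there, with $v$ read modulo $2\pi$. Put $\delta f=\delta\log|\phi|$ at such sites.

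Let $Q$ be one of the rectangles and $y$ a site nearest to a point of $Z_Q$. Then $Q\subset Q_{b-1}(y)$, and $\chi_y=0$ by (\ref{novortex}). The formulae of lemma \ref{read}(a) define $Z_Q$ and $f|_Q$ for all nearby fields, and hence define $\delta Z_Q$ and $\delta f|_Q$. For nearby elements of $S$, the field on $Q$ is gauge equivalent to (\ref{hol}) built from these values, and $F=\frac12h^2(1-e^{2f})$. Both statements express the vanishing of smooth functions. For the first, compare the two fields in the gauge where $A=0$ on a spanning tree and $\phi>0$ at a corner of $Q$. By $(*)$, both statements hold to first order along $\xi$.

We have now defined $\delta Z$ and $\delta f\in\ell^2$. Let $\xi'$ be the variation of (\ref{hol}) which they produce. Then $\xi-\xi'$ is pure gauge on each rectangle and on each remaining plaquette. It therefore has $\delta F=0$, and we may gauge its $\delta A$ to zero. What remains is a constant phase rotation on each piece. Adjacent pieces share sites where $\phi\neq0$, so $\xi-\xi'$ is globally pure gauge. Finally, at every site
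\[
(-\Delta+h^2e^{2f})\,\delta f=-\delta s_Z .
\]
So $\delta f$ is the derivative of $f_Z$ along $\delta Z$, and $\xi'$ is tangent to the family $\Phi_Z$. $\Box$

\section{The continuum limit}
\label{sec:lim}

It remains to check that (\ref{energy}) really is a discretization of (\ref{cont}). In this section $h\leq1$, so $\eta=h^3$.

\pf{Proof of proposition \ref{p3}} (i) Let $\mathcal E$ be the sum of $\econ$ over $W(x)$. If $\chi_x>0$, then $v$ and $t$ are small in (\ref{out}), and so $\econ_x/C\leq\ebar_x\leq C\mathcal E$. Also $\ein_x\geq\econ_x/2C_1$ by (\ref{inbound}). It is therefore enough to show that $\ein_x\leq C\mathcal E$ when $\chi_x<1$.

In that case $r_y>\frac12$ for some $y\in Q_{b+1}(x)$. So either $\sum_{Q_b(y)}F^2\geq\kappa/8$, or $|\phi(y)|^2\leq\frac23\eta+C\mathcal E$. We claim that in both cases
\[
h^2+P\leq C\mathcal E .
\]
In the first case $h^{-2}\leq C\mathcal E$, and we use $|\phi|^2\leq1+h^{-2}+h^2(1-|\phi|^2)^2$. In the second, either $\mathcal E\geq1/C$ or $|\phi(y)|^2\leq\frac56$, and each alternative gives $h^2\leq C\mathcal E$. Summing differences from $y$ then gives $P\leq C(\eta+|\phi(y)|^2+\mathcal E)\leq C\mathcal E$. Since $|j|\leq CP$ and $|F|\leq h^2+F^2/h^2$, it follows that $\ein_x\leq\gamma+\eta\leq C\mathcal E$.

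(ii) We have $E=\int h^{-2}\eps_{\lfloor z/h\rfloor}\,d^2z$. By the local bounds just proved, the integrand is uniformly bounded and has uniformly bounded support. So it suffices to show that it converges almost everywhere to the continuum density.

If $\phi(z)\neq0$, then $r_y\to0$ throughout the window. So $\chi=1$ for small $h$, and the limit follows from (\ref{out}). If $\phi$ and its gradient both vanish at $z$, then $\phi=O(h^2)$ on the window. So $\chi=0$ for small $h$, and $P$ and $j$ are $O(h^3)$. Thus
\[
\bar q=\tfrac12h^2B+O(h^3),\qquad\econ=h^2\big(\tfrac12B^2+\tfrac18\big)+O(h^3).
\]
Since $\frac12B^2+\frac18\geq\frac12|B|$, both $\gamma$ and $\ein$ equal $\econ+O(h^3)$, as required. The remaining points, where $\phi$ vanishes but its gradient does not, form a null set.

(iii) Here constants may depend on $Y$. We use the following properties of $u=\log|\phi^c|$ \cite{JT}. It is nonpositive, $u-\log|p_Y|$ is smooth, $\nabla^2u=\frac12(e^{2u}-1)$ away from $Y$, and $u$ decays exponentially. By elliptic estimates its derivatives decay exponentially too.

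For small $h$, the divisor $Z=Y/h$ is admissible, and each of its clusters is a single point with multiplicity. The function
\[
\tilde f(z)=u(hz)+g_Z(z)-\log|p_Z(z)|
\]
is smooth, and $\nabla^2\tilde f=\nabla^2g_Z+\frac12h^2(e^{2u(hz)}-1)$. Within $L$ of a point of multiplicity $n$ it equals $n\log h+O(1)$, and elsewhere it equals $u(hz)$. So $\tilde f\leq0$ for small $h$. At distance $\rho$ from $Z$, its second derivatives are $O(e^{-ch\rho}(1+\rho)^{-2})$ for some $c>0$. Hence the link field
\[
w_\ell=(J\tilde f)_\ell-\int_\ell(\cd_1\tilde f\,dx_2-\cd_2\tilde f\,dx_1)
\]
has $\|w\|_1=O(|\log h|)$. Taking its curl gives
\[
\Delta\tilde f=s_Z+\tfrac12h^2(e^{2\tilde f}-1)+\curl w+w' ,
\]
where $w'$ is the error made in replacing the plaquette average of $|\phi^c(hz)|^2$ by $e^{2\tilde f(x)}$. We have $w'=O(h^3e^{-ch\rho})$, so $\|w'\|_2=O(h^2)$. The difference $d=f_Z-\tilde f$ therefore solves
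\[
(-\Delta+V)d=\curl w+w',\qquad V=h^2\int_0^1e^{2(\tilde f+\theta d)}\,d\theta\in(0,h^2].
\]

By (\ref{mass}) and the decay of $u$, we have $V\geq e^{-2}h^2$ outside a set $\Omega$ of $O(h^{-2})$ sites. Split any real $\varphi\in\ell^2$ into its Fourier modes with $|k|\leq\nu h$ and the rest. The first part is $O(\nu h\|\varphi\|_2)$ pointwise. So for a small fixed $\nu$,
\[
\sum_\Omega\varphi^2\leq\tfrac12\|\varphi\|_2^2+Ch^{-2}\langle\varphi,-\Delta\varphi\rangle .
\]
It follows that $-\Delta+V\geq h^2/C$.

Let $d_1=(-\Delta+h^2)^{-1}(\curl w+w')$. By Plancherel's theorem,
\[
\|d_1\|_2\leq C\|w\|_1\Big(\int_{[-\pi,\pi]^2}\frac{|k|^2\,d^2k}{(|k|^2+h^2)^2}\Big)^{1/2}+h^{-2}\|w'\|_2=O(|\log h|^{3/2}).
\]
Since $(-\Delta+V)(d-d_1)=(h^2-V)d_1$, the same bound holds for $\|d\|_2$. Finally,
\[
|\phi(x)|-|\phi^c(hx)|=(e^{f_Z}-e^{\tilde f})|\psi_Z|,\qquad
h^{-2}F(x)-B^c(hx)=\tfrac12\big(e^{2u(hx)}-e^{2f_Z}\big).
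\]
Both are at most $|d(x)|$ in modulus, apart from an error $O(h^2)$ at a bounded number of core sites. $\Box$

\section{Concluding remarks}
\label{sec:con}

The absence of a PN barrier is not peculiar to one dimension. A smooth, gauge invariant lattice energy of finite range can retain the Bogomol'nyi bound of the abelian Higgs model, attain it in every topological sector, and reproduce the continuum moduli space in as many sectors as one chooses. Since $R$ does not depend on $h$, the crowding restriction acts only on the physical scale $Rh$, which shrinks to zero in the continuum limit.

The result is an existence theorem, and the system is not yet a practical numerical scheme. Its range is large, its core energy is defined with a partition of unity and has no closed form, and we have not arranged invariance under lattice rotations. An explicit short range example, even with $m=1$, would be valuable. Our method needs some bound on crowding, because it reads the vortex positions from a window with finitely many degrees of freedom. We do not know whether a single finite range system can have $M_N\cong\C^N$ for every $N\geq0$.

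We have also considered only statics. Adding the usual kinetic energy gives a dynamical system in which one expects slow vortices to follow geodesics of $M_N$ approximately, and to radiate weakly, as kinks do in \cite{SW,Spe}. This is not proved here. It is natural to ask, too, whether sigma model lumps and monopoles can be treated in a similar way.

\end{document}
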